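\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{Maximum matchings under random edge arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}
\def\d{{\rm d}}
\def\cl{{\rm cl}}
\def\sgn{{\rm sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
The edges of a bipartite graph with $n$ vertices arrive in uniform random order, and a maximum matching must be maintained at all times. We prove that, on every such graph, shortest augmenting paths do this with $O(n^{3/2}\log^{9/2}n)$ changes on average. We also construct bipartite graphs on which every strategy needs $\Omega(n^{3/2}/\log^{13}n)$ changes on average, even if it knows the order in advance. This settles, up to logarithmic factors, the bipartite case left open by Bernstein and Dudeja, who obtained a nearly quadratic lower bound for general graphs.
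\end{abstract}

\section{Introduction}

The problem of keeping a matching maximum in a growing graph, while modifying it as little as possible, goes back to Grove, Kao, Krishnan and Vitter \cite{GKKV}. The total number of modifications is called the recourse. The natural strategy is to switch the matching along a shortest augmenting path whenever one appears. Most work concerns a bipartite graph on $n$ vertices in which the vertices of one side arrive together with all their edges. Chaudhuri {\it et al.} \cite{CDKL} bounded the expected recourse by $O(n\log n)$ when these vertices come in random order. For an arbitrary order, Bosek {\it et al.} \cite{BLSZ} achieved $O(n^{3/2})$, and Bernstein, Holm and Rotenberg \cite{BHR} then proved that shortest augmenting paths achieve $O(n\log^2n)$.

Things are very different when the edges arrive one at a time, as a bad order forces a recourse of order $n^2$ even on a path. Bernstein and Dudeja \cite{BD} therefore considered an arbitrary graph whose edges arrive in uniform random order. They showed that the expected recourse is of order $n\log n$ on paths and $O(n\log^2n)$ on trees, but that it can be $\Omega(n^2/\log n)$ on non-bipartite graphs. This left open the case of bipartite graphs, for which, to our knowledge, no bounds better than $\Omega(n\log n)$ and the trivial $O(n^2)$ were available.

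We shall see that the answer lies at neither end of this range. For the worst bipartite graph on $n$ vertices, the optimal expected recourse is between
$$c\,\frac{n^{3/2}}{(\log n)^{13}}\qquad\hbox{and}\qquad C\,n^{3/2}(\log n)^{9/2},$$
where $c$ and $C$ are positive constants. The upper bound is achieved by shortest augmenting paths. It persists if an adversary may replace the current matching by any other maximum matching before each arrival (see \cite{BBPSZ} for this variant under vertex arrivals). The lower bound holds even when the whole order is known in advance. We have not tried to optimize the powers of the logarithm.

Call a vertex avoidable if some maximum matching misses it. The main step towards the upper bound is to show that a given vertex switches between being avoidable and unavoidable only $O(\sqrt n\log^{3/2}n)$ times on average. A square root bound of this kind is classical for monotone events, with the number of edges in place of $n$. Here the event is not monotone, and we rely instead on an inequality that ties the avoidable vertices to the second differences of the matching number. To pass from the number of edges to the number of vertices, we combine the cutting plane method of Blikstad {\it et al.} \cite{BBEMN} with an argument modelled on the decision tree inequality of O'Donnell and Servedio \cite{OS}. The lower bound uses iterated majorities with varying fan-in, whose sensitivity to noise was studied by Mossel and O'Donnell \cite{MO}.

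Section 2 collects deterministic facts on avoidable vertices, and Section 3 estimates how often they change. Section 4 turns this estimate into the upper bound on the recourse. The lower bound is proved in Section 5, which can be read independently.

\section{Preliminaries on bipartite matchings}

Throughout, $G$ is a simple bipartite graph with sides $L$ and $R$, with $n\geq2$ vertices and $m\leq n^2/4$ edges. In the notation $uv$ for an edge, $u\in L$ and $v\in R$. The edges receive independent arrival times $\tau_e$, uniform on $[0,1]$, and $G_t$ is the spanning subgraph formed by the edges with $\tau_e\leq t$. A strategy chooses a maximum matching $M_k$ of the first $k$ edges for every $k$, and its recourse is $\sum_{k=1}^m|M_k\triangle M_{k-1}|$. Logarithms are natural unless a base is indicated, and $c,C$ denote positive absolute constants whose values may vary.

\subsection{Avoidable vertices}

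For a subgraph $H$ of $G$, write $\nu(H)$ for the size of a maximum matching, and set
$$A(H)=\{u\in L:\nu(H-u)=\nu(H)\},\qquad B(H)=\{v\in R:\nu(H-v)=\nu(H)\},$$
where only vertices of $H$ are considered. These are the avoidable vertices. An edge $e\notin H$ is {\it augmenting} for $H$ if $\nu(H+e)=\nu(H)+1$.

Given a maximum matching $M$ of $H$, orient its edges from $R$ to $L$ and all other edges from $L$ to $R$. Vertices missed by $M$ are called free. The following facts are part of the K\H{o}nig and Dulmage--Mendelsohn theory; see \cite{LP}. No directed path joins a free left vertex to a free right vertex. The set $A(H)$ consists of the left vertices that can be reached from a free left vertex, and $B(H)$ of the right vertices from which a free right vertex can be reached. Finally, the neighbors of $A(H)$ together with $L\setminus A(H)$ form a vertex cover of size $\nu(H)$.

\begin{lemma}\label{L1}
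Let $u\in L$ and $v\in R$ be vertices of $H$. The following assertions hold, as do those obtained by exchanging the two sides.

\noindent{\rm (i)} We have $\nu(H-u-v)=\nu(H)$ if and only if $u\in A(H)$ and $v\in B(H)$. In particular, this is the condition for $e=uv\notin H$ to be augmenting.

\noindent{\rm (ii)} If $e=uv$ is augmenting, then $A(H+e)\subseteq A(H-u)\subseteq A(H)\setminus\{u\}$.

\noindent{\rm (iii)} If $e=uv\notin H$ is not augmenting, then $A(H+e)\supseteq A(H)$, with equality when $u\notin A(H)$.

\noindent{\rm (iv)} $B(H)\subseteq B(H-u)$.
\end{lemma}

\proof (i) The condition is clearly necessary. If it holds, take a directed path from a free left vertex to $u$, and one from $v$ to a free right vertex. These paths are disjoint, and switching $M$ along both frees $u$ and $v$.

(ii) Every maximum matching of $H+e$ contains $e$. Removing $e$ leaves a maximum matching of $H-u$, and every maximum matching of $H-u$ is maximum in $H$.

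(iii) The matching $M$ remains maximum, and the directed graph gains the arc from $u$ to $v$. This can only enlarge the set reached from the free left vertices, and has no effect on it unless $u$ belongs to it.

(iv) Let $v\in B(H)$. If $u\in A(H)$, apply (i). Otherwise, take a maximum matching that misses $v$ and remove its edge at $u$. \QED

\subsection{Finding the avoidable vertices by queries}

Suppose that $G$ is known, and that an unknown spanning subgraph $H$ can be explored by asking whether a given edge of $G$ belongs to $H$. The next lemma is a variant of the algorithm of Blikstad {\it et al.} \cite{BBEMN}; we prove it in the form that we need.

\begin{lemma}\label{L2}
There is a deterministic adaptive procedure which, for every $H$, determines $A(H)$ and $B(H)$, never repeats a query, and receives at most $q\leq Cn\log n$ positive answers.
\end{lemma}

\proof It suffices to find $A(H)$. A minimum vertex cover contains no avoidable vertex. Hence the cover formed by $L\setminus A(H)$ and the neighbors of $A(H)$ is the only minimum cover with the largest possible number of left vertices. Its indicator $y^*$ is therefore the unique minimizer, among indicators of covers, of
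$$\gamma(y)=n\sum_{u\in L}y(u)+(n+1)\sum_{v\in R}y(v).$$
As $H$ is bipartite, the indicators of covers are the extreme points of
$$\mathcal P=\{y\in[0,1]^n:y(u)+y(v)\geq1\hbox{ for all }uv\in H\}.$$
So if $y\in\mathcal P$ and $\gamma(y)<\gamma(y^*)+1/2$, then $y$ is a convex combination of such indicators in which $y^*$ has weight more than $1/2$, and rounding $y$ gives $y^*$.

Start from $\mathcal K_0=[0,1]^n$. In round $j$, let $y_j$ be the center of gravity of $\mathcal K_{j-1}$. Go through the edges $uv$ of $G$ with $y_j(u)+y_j(v)<1$ in a fixed order, querying those whose status is not yet known, and stop at the first one that belongs to $H$. If there is such an edge $uv$, set
$$\mathcal K_j=\mathcal K_{j-1}\cap\{y:y(u)+y(v)\geq y_j(u)+y_j(v)\}.$$
If there is none, then $y_j\in\mathcal P$ and we set $\mathcal K_j=\mathcal K_{j-1}\cap\{y:\gamma(y)\leq\gamma(y_j)\}$. Each round produces at most one positive answer.

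By Gr\"unbaum's theorem \cite{Gr}, a half-space whose boundary passes through the center of gravity of a convex body contains at most a fraction $1-\exp(-1)$ of its volume. After $J=\lceil3n\log(10n^2)\rceil$ rounds, the volume of $\mathcal K_J$ is thus less than $(10n^2)^{-n}$. This is the volume of the cube
$$(1-\varepsilon)y^*+\varepsilon[1/2,1]^n,\qquad\hbox{where }\varepsilon=1/(5n^2),$$
which lies in $\mathcal P$ and on which $\gamma\leq\gamma(y^*)+2/5$. Some point of this cube has therefore been removed. Rounds of the first kind remove no point of $\mathcal P$, so a round of the second kind has produced a point $y_j$ with $\gamma(y_j)<\gamma(y^*)+2/5$. We recover $y^*$ by rounding the point with the least value of $\gamma$ among those produced by rounds of the second kind. \QED

\section{Fluctuations of the set of avoidable vertices}

For $z\in L$, let $N_z$ be the number of jumps of the process $t\mapsto\one\{z\in A(G_t)\}$.

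\begin{theorem}\label{T1}
For every bipartite graph with at most $n$ vertices and every $z\in L$,
$$\E(N_z)\leq C\sqrt n\,(\log n)^{3/2}.$$
\end{theorem}

\proof The plan is to express the rate of upward jumps as a correlation with a signed edge count, and then to control the second moment of this count.

For a function $F$ of spanning subgraphs, put $\nabla_eF(H)=F(H+e)-F(H-e)$. Fix $t\in(0,1)$ and let $x_e=\one\{\tau_e\leq t\}$. Functions written without an argument are evaluated at $G_t$. Integrating over $x_e$ gives
\begin{equation}\label{E1}
\E\big(F\,(x_e-t)\big)=t(1-t)\,\E(\nabla_eF).
\end{equation}
We attach to each edge $e=uv$ of $G$ the sign
$$\sigma_e(H)=\one\{u\in A(H)\}-\one\{v\in B(H)\}.$$
This sign does not depend on whether $e$ belongs to $H$. Indeed, if $e$ is augmenting, then $\sigma_e$ vanishes both before and after $e$ is added, by Lemma \ref{L1}(i) and (ii). If it is not, neither indicator changes, by Lemma \ref{L1}(iii).

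Let $g(H)=\one\{z\in A(H)\}$. By Lemma \ref{L1}, an augmenting edge has $\nabla_eg\leq0$ and $\sigma_e=0$. Any other edge has $\nabla_eg\geq0$, and $\nabla_eg=1$ requires $\sigma_e=1$. Hence $\sigma_e\nabla_eg=(\nabla_eg)^+$ in all cases. Conditioning on each $\tau_e$ in turn, the number $N_z^+$ of upward jumps satisfies
$$\E(N_z^+)=\int_0^1\rho(t)\,\d t,\qquad\hbox{where}\quad\rho(t)=\sum_e\E\big((\nabla_eg)^+\big),$$
and \eqref{E1} yields
\begin{equation}\label{E2}
t(1-t)\rho(t)=\E(gX_t),\qquad\hbox{where}\quad X_t=\sum_e\sigma_e\,(x_e-t).
\end{equation}

Next, we compute the second moment of $X_t$. For $e\neq f$, two applications of \eqref{E1} give
$$\E\big(\sigma_e(x_e-t)\,\sigma_f(x_f-t)\big)=t^2(1-t)^2\,\E(\nabla_f\sigma_e\,\nabla_e\sigma_f).$$
Lemma \ref{L3} below states that $\nabla_f\sigma_e\,\nabla_e\sigma_f\leq-\nabla_e\nabla_f\nu$. Moreover, the polynomial $\mu(t)=\E(\nu(G_t))$ satisfies $\mu'(t)=\sum_e\E(\nabla_e\nu)\in[0,m]$ and $\mu''(t)=\sum_{e\neq f}\E(\nabla_e\nabla_f\nu)$, the last sum being over ordered pairs. Consequently
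\begin{equation}\label{E3}
\E(X_t^2)\leq t(1-t)\sum_e\E(\sigma_e^2)-t^2(1-t)^2\mu''(t).
\end{equation}

The sum in \eqref{E3} may be as large as $m$, but most of it is noise which has no bearing on $g$. To remove this noise, run the procedure of Lemma \ref{L2} on $G_t$. Let $Q$ be the set of queried edges and $\mathcal F$ the sigma-field generated by the queries and their answers. Then $g$ and all the $\sigma_e$ are $\mathcal F$-measurable, while given $\mathcal F$, the variables $x_e$ for $e\notin Q$ are independent Bernoulli$(t)$. So $Y_t=\E(X_t\mid\mathcal F)$ satisfies $\E(gX_t)=\E(gY_t)$ and
$$\E(X_t^2)=\E(Y_t^2)+t(1-t)\,\E\Big(\sum_{e\notin Q}\sigma_e^2\Big).$$
The event $\{e\in Q\}$ is independent of $x_e$. Thus $t\,\E|Q|$ is the expected number of positive answers, which is at most $q$. Subtracting the last display from \eqref{E3} and using $\sigma_e^2\leq1$, we obtain
$$\frac{\E(Y_t^2)}{t(1-t)}\leq\frac qt-t(1-t)\mu''(t).$$

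It remains to integrate over $t$. With $\eta=n^{-2}$, an integration by parts gives
$$-\int_\eta^{1-\eta}t(1-t)\mu''(t)\,\d t\leq\eta\,\mu'(\eta)+\int_\eta^{1-\eta}(1-2t)\mu'(t)\,\d t\leq\eta m+\mu(1)\leq n.$$
Since $t(1-t)\rho(t)\leq\E(Y_t^2)^{1/2}$ by \eqref{E2}, the Cauchy--Schwarz inequality shows that
$$\Big(\int_\eta^{1-\eta}\rho(t)\,\d t\Big)^2\leq\int_\eta^{1-\eta}\frac{\d t}{t(1-t)}\int_\eta^{1-\eta}\frac{\E(Y_t^2)}{t(1-t)}\,\d t\leq4\log n\,(2q\log n+n).$$
The right-hand side is at most $Cn\log^3n$. The two remaining intervals contribute at most $2\eta m\leq1/2$ to $\E(N_z^+)$, and $N_z\leq2N_z^++1$. \QED

\medskip
Here is the inequality on which this proof rests.

\begin{lemma}\label{L3}
For any distinct edges $e,f$ of $G$ and any spanning subgraph $H$,
$$\nabla_f\sigma_e(H)\,\nabla_e\sigma_f(H)\leq-\nabla_e\nabla_f\nu(H).$$
\end{lemma}

\proof Neither side depends on the presence of $e$ or $f$, so we may assume that $H$ contains neither. Recall that an augmenting edge has sign $0$. There are four cases, up to exchanging $e$ and $f$.

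Suppose first that $e$ is augmenting for both $H$ and $H+f$. Then $\nabla_e\nabla_f\nu=0$ and $\nabla_f\sigma_e=0$, so both sides vanish. This covers the situation where $e$ is augmenting for $H$ but $f$ is not, since then $\nu(H+e+f)\geq\nu(H+e)>\nu(H+f)$.

Suppose next that $e$ and $f$ are both augmenting for $H$, and that $\nu(H+e+f)=\nu(H)+1$. The right-hand side is $1$. The left-hand side is $\sigma_e(H+f)\sigma_f(H+e)\leq1$.

Suppose now that neither edge is augmenting for $H$, and that $\nu(H+e+f)=\nu(H)+1$. The right-hand side is $-1$. Each edge becomes augmenting once the other is added, so the left-hand side is $\sigma_e(H)\sigma_f(H)$. Adding $f$ to $H$ must change $A$ or $B$, and by symmetry we may assume that it changes $A$. By Lemma \ref{L1}(iii), the left end of $f$ is in $A(H)$. Its right end is then not in $B(H)$, so that $\sigma_f(H)=1$ and $B(H+f)=B(H)$. As $e$ is augmenting for $H+f$, its right end is in $B(H)$. As $e$ is not augmenting for $H$, it follows that $\sigma_e(H)=-1$. Both sides equal $-1$.

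Suppose finally that $\nu(H+e+f)=\nu(H)$, so that the right-hand side is $0$. If no end of $e$ is avoidable in $H$, then adding $e$ changes neither $A$ nor $B$, and $\nabla_e\sigma_f=0$. Otherwise exactly one end of $e$ is avoidable in $H$. This end stays avoidable in $H+f$, and the other end cannot become avoidable because $e$ is not augmenting for $H+f$. Hence $\nabla_f\sigma_e=0$. \QED

\section{Length of the augmenting paths}

Write $H_e=G_{\tau_e-}$ for the graph just before $e$ arrives. If $e$ is augmenting for $H_e$, let $\Lambda_e$ be the largest value, over all maximum matchings $M$ of $H_e$, of the length of a shortest $M$-augmenting path in $H_e+e$. Otherwise set $\Lambda_e=0$.

\begin{theorem}\label{T2}
For every bipartite graph with $n$ vertices,
$$\E\Big(\sum_e\Lambda_e\Big)\leq Cn^{3/2}(\log n)^{9/2}.$$
\end{theorem}

Switching along a path changes as many edges as the path contains, so the bound on the recourse follows at once.

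\begin{corollary}
On every bipartite graph with $n$ vertices, the shortest augmenting path strategy has expected recourse at most $Cn^{3/2}(\log n)^{9/2}$, however ties are broken.
\end{corollary}

A long augmenting path need not change the status of many vertices, so Theorem \ref{T1} does not apply directly. We shall show that the end of such a path loses its avoidability soon after we start deleting vertices at random, and that the rate at which this happens is bounded by a number of changes of status. The deletions play a role similar to that of the ghost field in percolation \cite{AB}.

Give the left vertices independent exponential clocks of rate $1$, independent of the arrival times, and let $Z_s$ be the set of those whose clock has rung by time $s$. For a fixed spanning subgraph $H$ and $u\in A(H)$, define
$$T_u=\inf\{s\geq0:u\notin A(H-Z_s)\}.$$
Let $d(u,H)$ be half the directed distance from the set of free left vertices to $u$, maximized over all maximum matchings of $H$. Put $b=\lceil\log_2(2n)\rceil$.

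We use some standard matroid theory \cite{Ox}. The function
$$r(Z)=|Z|-\nu(H)+\nu(H-Z),\qquad Z\subseteq L,$$
is the rank function of the dual of the transversal matroid of $H$ on $L$. Its closure operator is given by
$$\cl(Z)=L\setminus A(H-Z).$$
In particular, $T_u$ is the time at which $u$ enters the increasing set $\cl(Z_s)$.

\begin{lemma}\label{L4}
If $u\in A(H)$ and $d=d(u,H)\geq1$, then $\P(T_u\leq2b^2/d)\geq1/2$.
\end{lemma}

\proof Take a maximum matching $M$ that attains $d$, and let $L_j$ be the set of left vertices at directed distance $2j$ from the set $L_0$ of free left vertices. Thus $u\in L_d$. We first claim that
\begin{equation}\label{E4}
L_i\subseteq\cl(L_j)\qquad\hbox{whenever }i\geq j.
\end{equation}
Set $U=L_0\cup\dots\cup L_{j-1}$ and $U'=L\setminus(U\cup L_j)$, and let $W$ be the set of mates of $L_1\cup\dots\cup L_j$. All neighbors of $U$ are in $W$, whereas $M$ matches all of $U'$ outside $W$. Hence, for every $S\subseteq U'$,
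$$\nu(H-L_j-S)=|U'\setminus S|+\nu(H[U\cup W]).$$
So no vertex of $U'$ is avoidable in $H-L_j$, which proves \eqref{E4}.

Now consider
$$a_j(s)=r(L_j\cup Z_s)-r(Z_s)\leq|L_j\setminus\cl(Z_s)|.$$
This nonnegative quantity is nonincreasing in $s$ by submodularity, and in $j$ by \eqref{E4}. It drops by one whenever the clock of a vertex in $\cl(L_j)\setminus\cl(Z_s)$ rings. For every integer $k\geq0$, the number of such vertices is at least
$$\sum_{i=j}^{j+k}|L_i\setminus\cl(Z_s)|\geq(k+1)\,a_{j+k}(s).$$
Therefore, for $\delta>0$,
$$\E(a_j(s))\geq\E\big(a_j(s)-a_j(s+\delta)\big)\geq(k+1)\,\delta\;\E(a_{j+k}(s+\delta)).$$
Choose $k=\lfloor d/b\rfloor$ and $\delta=2/(k+1)\leq2b/d$, and iterate $b$ times from $a_0(0)\leq n$. This gives
$$\E\big(a_d(2b^2/d)\big)\leq\E\big(a_{bk}(b\delta)\big)\leq n2^{-b}\leq1/2.$$
To conclude, note that $a_d(s)\geq1$ as long as $s<T_u$. \QED

\begin{lemma}\label{L5}
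If $e=uv$ is augmenting for $H$, then
$$d(u,H)\leq2b^2+4b^2\int_0^1\min(n,1/s)\;\E\,\big|A(H-Z_s)\setminus A((H+e)-Z_s)\big|\;\d s.$$
\end{lemma}

\proof We may assume that $d=d(u,H)\geq2b^2$. Set $\varphi(s)=\min(n,1/s)\one\{s\leq1\}$. Since $d\leq n$, Lemma \ref{L4} gives $\E(\varphi(T_u))\geq d/(4b^2)$.

On the event $\{s<T_u\}$, let $\Gamma_s$ be the set of $z\in L$ such that $u\in\cl(Z_s\cup\{z\})$; off this event, let $\Gamma_s=\emptyset$. The time $T_u$ occurs when the clock of a vertex of the current set $\Gamma_s$ rings, so $T_u$ has density $s\mapsto\E|\Gamma_s|$. By the exchange property of matroids, we have on $\{s<T_u\}$
$$\Gamma_s\subseteq\cl(Z_s\cup\{u\})\setminus\cl(Z_s)=A(H-Z_s)\setminus A(H-Z_s-u).$$
On this event $u\in A(H-Z_s)$, and also $v\in B(H-Z_s)$ by Lemma \ref{L1}(iv). Thus $e$ is augmenting for $H-Z_s$, and Lemma \ref{L1}(ii) shows that
$$\Gamma_s\subseteq A(H-Z_s)\setminus A((H+e)-Z_s).$$
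The claim follows by writing $\E(\varphi(T_u))=\int_0^1\varphi(s)\,\E|\Gamma_s|\,\d s$. \QED

\medskip
\noindent{\bf Proof of Theorem \ref{T2}:}\hskip10pt
Define $d(v,H)$ for $v\in B(H)$ by exchanging the two sides. If $e=uv$ is augmenting for $H_e$, then concatenating two shortest directed paths with $e$ shows that
$$\Lambda_e\leq2d(u,H_e)+1+2d(v,H_e).$$
At most $n/2$ arrivals are augmenting. By symmetry, it suffices to bound the expected sum of $d(u,H_e)$ over these arrivals, and we do so with Lemma \ref{L5}.

Fix $s$ and condition on $Z_s$. The edges of $G-Z_s$ still have independent uniform arrival times, and
$$\sum_e\big|A(H_e-Z_s)\setminus A((H_e+e)-Z_s)\big|$$
is at most the sum of the variables $N_z$ for the graph $G-Z_s$. By Theorem \ref{T1}, its expectation is at most $Cn^{3/2}(\log n)^{3/2}$. As $\int_0^1\min(n,1/s)\,\d s=1+\log n$, the expected sum of the $d(u,H_e)$ is at most
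$$b^2n+Cb^2(1+\log n)\,n^{3/2}(\log n)^{3/2},$$
which is of the required order. \QED

\section{Graphs with large recourse}

The exponent $3/2$ cannot be lowered by any choice of strategy.

\begin{theorem}\label{T3}
For every sufficiently large $n$, there is a bipartite graph with $n$ vertices on which every strategy has expected recourse at least $c\,n^{3/2}/(\log n)^{13}$. This includes strategies that know all the arrival times in advance.
\end{theorem}

The graph consists of two devices joined by a long path. Each device computes an iterated majority of signs which depend on the arrival times. When the two outputs are opposite, they dictate the matching along the whole path, and the fan-ins are chosen so that this happens in both directions nearly $\sqrt n$ times.

Let
$$K=\lfloor\sqrt n/(\log n)^{12}\rfloor,\qquad w=\lceil40\log n\rceil,\qquad\ell=\lfloor n/(5w)\rfloor,\qquad h=1+\lceil\log_2\log_2K\rceil,$$
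and define $k_1=K$ and $k_{i+1}=\lceil2^{10}\sqrt{k_i}\,\rceil$. By induction $k_i\leq2^{22}K^{2^{1-i}}$, so that
\begin{equation}\label{E5}
k_h\leq2^{23}\qquad\hbox{and}\qquad k_1\cdots k_h\leq2^{22h}K^2=O(n/\log^2n).
\end{equation}
Consider the rooted tree whose root has level $h$, in which each node of level $i\geq2$ has $k_i$ children of level $i-1$, and whose leaves have level $1$. Join the roots of two copies of this tree by a path with $\ell$ edges, which we call the bridge. Denote the resulting tree by $\mathcal T$, and call its edges links. The graph $G$ is built from $\mathcal T$ as follows.

\begin{itemize}
\item Each node $x$ has a {\it pool} $P_x$ of $w+\deg(x)$ right vertices, and $w$ private left vertices.
\item Each leaf has $K$ further vertices $v_1,\dots,v_K$ in its pool, and $K$ further private left vertices $u_1,\dots,u_K$.
\item Every private left vertex of a node $x$ is adjacent to all of $P_x$.
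\item Each link $xy$ has two left vertices, both adjacent to all of $P_x\cup P_y$.
\item For each leaf and each $i\leq K$, an edge $e_i$ joins $v_i$ to a new left vertex, and an edge $f_i$ joins $u_i$ to a new right vertex. These pendant edges are called {\it inputs}.
\end{itemize}

For large $n$, the bridge uses at most $\ell(2w+4)\leq3n/5$ vertices. Since $w\leq K$, the two trees use $O(k_1\cdots k_h)=o(n)$ vertices. We add isolated vertices to reach a total of $n$.

At time $t$, every node sends a {\it signal} in $\{-1,0,1\}$ along each of its links. A leaf sends
$$\sgn\sum_{i=1}^K\big(\one\{\tau_{e_i}\leq t\}-\one\{\tau_{f_i}\leq t\}\big),$$
with $\sgn\,0=0$. Any other node sends along a given link the sign of the sum of the signals that it receives along its other links. Let $\xi^{(1)}_t$ and $\xi^{(2)}_t$ be the signals that the two roots send into the bridge. These two processes are independent, and both signals cross the bridge unchanged.

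Write $\widehat G_t$ for the graph $G$ with those inputs removed that have not arrived by time $t$. Thus $G_t\subseteq\widehat G_t$.

\begin{lemma}\label{L6}
If $\xi^{(1)}_t=1$ and $\xi^{(2)}_t=-1$, then every maximum matching of $\widehat G_t$ matches both left vertices of each link of the bridge into the pool that is nearer to the second tree. The symmetric statement holds if $\xi^{(1)}_t=-1$ and $\xi^{(2)}_t=1$.
\end{lemma}

\proof Consider any link $xy$, and let $\xi$ be the signal that $x$ sends along it. For $j\in\{0,1,2\}$, let $F(j)$ be the matching number of the part of $\widehat G_t$ on the side of $x$, together with $j$ of the two left vertices of the link. We show by induction, starting from the leaves, that
\begin{equation}\label{E6}
F(j)-F(0)=\min(j,1-\xi).
\end{equation}
For this it is enough to check that $F(j)-\min(j,1-S)$ does not depend on $j$, where $S$ is the sum whose sign is $\xi$.

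Suppose that $x$ is a leaf, at which $\alpha$ of the $e_i$ and $\beta$ of the $f_i$ have arrived. These are disjoint pendant edges, so they all belong to some maximum matching. What remains is a complete bipartite graph and some isolated vertices. Thus
$$F(j)=\alpha+\beta+\min(w+K-\beta+j,\;w+K+1-\alpha),$$
which has the required form with $S=\alpha-\beta$.

Suppose that $x$ has $k\geq1$ other links, with incoming signals $\xi_i$ and associated functions $F_i$. Allotting $j_i$ vertices of the $i$-th link to the side away from $x$, we get
$$F(j)=\max_{j_1,\dots,j_k\in\{0,1,2\}}\Big[\sum_iF_i(j_i)+\min\Big(w+j+\sum_i(2-j_i),\;w+k+1\Big)\Big].$$
Increasing $j_i$ by one lowers the last term by $0$ or $1$. By induction, it raises $F_i$ by $1$ if $j_i<1-\xi_i$ and by $0$ otherwise. So $j_i=1-\xi_i$ is optimal, and the last term becomes $w+k+S+\min(j,1-S)$ with $S=\sum_i\xi_i$. This proves \eqref{E6}.

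Now take a link of the bridge, with functions $F^{(1)}$ and $F^{(2)}$ for its two sides. If $\xi^{(1)}_t=1$ and $\xi^{(2)}_t=-1$, then $F^{(1)}$ is constant and $F^{(2)}(j)=F^{(2)}(0)+j$. A matching in which at most one vertex of the link is matched on the second side therefore has size at most $F^{(1)}(2)+F^{(2)}(1)<F^{(1)}(0)+F^{(2)}(2)$, and is not maximum. \QED

\medskip
Pools of logarithmic size are a standard way to make a construction survive the removal of random edges, as the next lemma confirms.

\begin{lemma}\label{L7}
Uniformly for $t\geq1/4$, we have $\P\big(\nu(G_t)\neq\nu(\widehat G_t)\big)=O(n^{-2})$.
\end{lemma}

\proof Condition on the arrival times of the inputs, and fix a maximum matching of $\widehat G_t$. For a node $x$, let $P'_x$ be the set of vertices of $P_x$ that are not matched by inputs, and $U_x$ the set of left vertices matched into $P'_x$. Then $p=|P'_x|$ satisfies $\max(w,|U_x|)\leq p\leq n$. All pairs in $U_x\times P'_x$ are edges of $G$, and they belong to $G_t$ independently with probability $t$. It suffices to show that, for all $x$, the set $U_x$ can be matched into $P'_x$ in $G_t$.

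Adding dummy left vertices, we may assume that $|U_x|=p$. By Hall's theorem, the probability of failure at $x$ is at most
$$\sum_{i=1}^p\binom pi\binom p{p+1-i}(3/4)^{i(p+1-i)}\leq2\sum_{i\geq1}\big(p^2(3/4)^{p/2}\big)^i=O(n^{-3}).$$
We conclude by summing over the nodes. \QED

\medskip
The last ingredient says that a majority turns a probability of change of order $1/k$ into one of order $1/\sqrt k$; compare \cite{MO}.

\begin{lemma}\label{L8}
Let $(\zeta,\zeta')$ be a random pair in $\{-1,0,1\}^2$ with the same law as $(-\zeta,-\zeta')$, and suppose that
$$\P(\zeta=1,\zeta'\leq0)\geq4/k\qquad\hbox{and}\qquad\P(\zeta\geq0,\zeta'=-1)\geq4/k.$$
If $(S,S')$ is the sum of $k$ independent copies of this pair, then $\P(S>0>S')\geq2^{-8}k^{-1/2}$.
\end{lemma}

\proof Write the $i$-th copy as $\varepsilon_i$ times a type in $\{(0,0),(1,1),(1,0),(1,-1),(0,-1)\}$, where the $\varepsilon_i$ are independent fair signs, independent of the types. Let $I$ be the set of indices of type $(1,0)$ or $(1,-1)$, and $I'$ the set of those of type $(0,-1)$ or $(1,-1)$. If $V$ is the sum of the signs over the indices of type $(1,1)$, then
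$$S=V+\sum_{i\in I}\varepsilon_i,\qquad S'=V-\sum_{i\in I'}\varepsilon_i.$$
Both $|I|$ and $|I'|$ are binomial with mean at least $8$. By Chebyshev's inequality, both are at least $2$ with probability at least $1-16/49>1/2$.

Condition on types for which this holds. A sum of two or more fair signs is at least $2$ with probability at least $1/8$. By Harris's inequality \cite{Ha}, the sums over $I$ and $I'$ are both at least $2$ with probability at least $1/64$. Independently, $|V|\leq1$ with probability at least $1/(2\sqrt k)$. Together these events imply $S>0>S'$. \QED

\medskip
\noindent{\bf Proof of Theorem \ref{T3}:}\hskip10pt
Let $\delta=16/K$, and take $t$ and $t'=t+\delta$ in $[1/4,3/4]$. For a pair of inputs $e_i,f_i$, let $\zeta$ and $\zeta'$ be the values of $\one\{\tau_{e_i}\leq\cdot\}-\one\{\tau_{f_i}\leq\cdot\}$ at times $t$ and $t'$. Exchanging the two inputs shows that $(\zeta,\zeta')$ is symmetric, and
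$$\P(\zeta=1,\zeta'\leq0)=t\delta\geq4/k_1,\qquad\P(\zeta\geq0,\zeta'=-1)=(1-t')\delta\geq4/k_1.$$
We now apply Lemma \ref{L8} level by level. The signal that a node of level $i$ sends upwards, observed at times $t$ and $t'$, is a symmetric pair. It equals $(1,-1)$ with probability at least $2^{-8}k_i^{-1/2}\geq4/k_{i+1}$, which is the hypothesis needed at the next level. At the roots, this probability is at least $2^{-20}$ by \eqref{E5}. By independence and symmetry,
$$\P\Big((\xi^{(1)}_t,\xi^{(2)}_t)=(1,-1)\ \hbox{ and }\ (\xi^{(1)}_{t'},\xi^{(2)}_{t'})=(-1,1)\Big)\geq2^{-40}.$$

By Lemma \ref{L7}, for large $n$ there is probability at least $2^{-41}$ that this event occurs and that moreover $\nu(G_t)=\nu(\widehat G_t)$ and $\nu(G_{t'})=\nu(\widehat G_{t'})$. In that case, the maximum matchings of $G_t$ and $G_{t'}$ are also maximum in $\widehat G_t$ and $\widehat G_{t'}$, respectively. Lemma \ref{L6} then shows that each of the $2\ell$ left vertices on the links of the bridge changes its mate between times $t$ and $t'$, whichever maximum matchings are chosen. Every strategy thus makes at least $4\ell$ changes during $(t,t']$.

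There are $\lfloor K/32\rfloor$ disjoint intervals of this kind in $[1/4,3/4]$. Hence the expected recourse is at least
$$2^{-41}\cdot4\ell\,\lfloor K/32\rfloor\geq c\,n^{3/2}/(\log n)^{13}.$$
\QED

\end{document}
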